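\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bD}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Nm}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title[Rational points on log del Pezzo surfaces]{The Batyrev--Manin conjecture for log del Pezzo surfaces of index two and for non-Gorenstein degenerations of del Pezzo surfaces}
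\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rational points of bounded anticanonical height on any log del Pezzo surface of index $2$ over a number field grow with the exponent predicted by Batyrev and Manin. The proof applies to every non-Gorenstein log del Pezzo surface with $h^0(-K)\ge K^2+1$. In particular, it applies to all non-Gorenstein $\bQ$-Gorenstein degenerations of del Pezzo surfaces with quotient singularities. The index, the degree and the Galois action are arbitrary. For many of these surfaces, including all those of degree $\ge7$, we also obtain an asymptotic formula.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this work is to count rational points on log del Pezzo surfaces whose canonical divisor is not Cartier. All varieties are defined over a number field $k$, unless we say otherwise.

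\subsection{Historical remarks and the problem}

Alexeev and Nikulin \cite{AN} classified complex log del Pezzo surfaces of index $\le2$. There are $50$ main types, $10$ of index $1$ and $40$ of index $2$. They ended with two questions. The first, on positive characteristic, was answered by Nakayama \cite{Na}. The second asks for the arithmetic of these surfaces. We consider its quantitative side.

Let $Z$ be a log del Pezzo surface and $\sigma:Y\to Z$ its minimal resolution. Put
$$
L=\sigma^*(-K_Z),\qquad a=\inf\{t\in\bR\mid K_Y+tL\text{ is pseudo-effective}\}.
$$
Let $H$ be the anticanonical height given by an adelic metric on a multiple of $-K_Z$. For an open set $U\subset Z$, let $N(U,B)$ be the number of $x\in U(k)$ with $H(x)\le B$. The conjecture of Batyrev and Manin \cite{BM} predicts that $N(U,B)\ll B^{a+\eps}$ for small enough $U$, and that the exponent $a$ is attained when $Z(k)$ is Zariski dense. Its refined form \cite{BM,BT2} predicts an asymptotic formula.

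For Gorenstein surfaces $a=1$, and the conjecture is open already for non-singular cubic surfaces. For non-Gorenstein surfaces $a>1$. Here harmonic analysis applies to toric surfaces \cite{BT1,BT2} and to equivariant compactifications of $\mathbb G_a^2$ \cite{CT}. The study of other surfaces of index $2$ was recently begun by Colpo, Derenthal and Hwang \cite{CDH}. Using a universal torsor, they proved an asymptotic formula with a power saving for one split surface over $\bQ$, of degree $1$ and type $44$ in \cite[Table 3]{AN}. They proposed to treat other surfaces of that table in the same way.

We determine the exponent for all forms of all surfaces of index $2$, and for a large class of surfaces of arbitrary index. We use neither a classification nor universal torsors.

\subsection{Anticanonical cycles and one-dimensional tori}

In Section \ref{sec1} we show that, for our surfaces, a general member of $|-K_Y|$ is a cycle of rational curves. A general curve of the movable part meets the fixed part in two points. After removing these points, it becomes a torsor under a one-dimensional torus.

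In Section \ref{sec2} we count points on such curves uniformly. The essential point is a saving in terms of the discriminant of the two points, and of the primes at which they become joined by a chain of boundary curves.

In Section \ref{sec3} we sum over a pencil, or over the lines of small height in $\bP^2$. On average the saving is exactly as large as the conjecture requires. The main results are deduced in Section \ref{sec4}.

Counting along conics, and along linear sections of small height given by Siegel's lemma, goes back to Heath-Brown \cite{HB1,HB2}; see also \cite{BS}. Frei and Loughran \cite{FL} obtained asymptotic formulae on conic bundles, for heights $-K+\alpha F$ with $\alpha$ large, by summing over the fibres. We follow them in the last step of Theorem \ref{B}. The geometry of Section \ref{sec1} is close to that of \cite{Ha,HP,Na}.

\subsection{Final results}

Put $d=K_Z^2$ and $h=h^0(Z,-K_Z)$. We consider the condition
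\begin{equation}\tag{$*$}
Z\text{ is not Gorenstein, and }h\ge d+1.
\end{equation}
By Lemma \ref{RR}, a non-Gorenstein $Z$ satisfies $(*)$ in each of the following cases, which are listed in increasing generality.
\begin{enumerate}
\item $Z$ has index $2$.
\item $Z$ has only $T$-singularities. Equivalently \cite{KSB,HP}, $Z$ is geometrically a $\bQ$-Gorenstein degeneration of non-singular del Pezzo surfaces.
\item Every non-Gorenstein point of $Z$ is a cyclic quotient $\frac1n(1,q)$ with $q+q'\le n-2$, where $0<q,q'<n$ and $qq'\equiv1\bmod n$.
\end{enumerate}

\begin{mainthm}\label{A}
Let $Z$ be a log del Pezzo surface over a number field $k$ which satisfies $(*)$, and assume that $Z(k)$ is Zariski dense. There is a dense open set $U_0\subset Z$ such that, for every dense open $U\subset U_0$ and every $\eps>0$,
$$
B^a\ll N(U,B)\ll B^{a+\eps}\qquad(B\to\infty).
$$
\end{mainthm}

Put
\begin{equation}\label{kappa}
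\kappa=2\ \text{ if }h=2,\qquad \kappa=3/2\ \text{ if }h=3,\qquad \kappa=1\ \text{ if }h\ge4.
\end{equation}
We shall see that $a\ge h/d$. Thus $(*)$ gives $a\ge\kappa$, and $a>\kappa$ if $h\ge4$.

\begin{mainthm}\label{B}
In Theorem \ref{A}, assume in addition that $a>\kappa$ and that $K_Y+aL$ has positive Iitaka dimension. Both conditions hold if $h\ge8$. Then the Iitaka fibration $Y\to\bP^1$ has fibres of genus $0$, and for every sufficiently small dense open $U$,
$$
N(U,B)\sim\Big(\sum_{t\in\bP^1(k)}c_t\Big)B^a .
$$
Here $c_t$ is the leading constant for the fibre over $t$, and $c_t=0$ if this fibre has no $k$-point in $U$. The series converges and its sum is positive.
\end{mainthm}

For the surfaces of \cite{AN} these results take the following form. The types refer to \cite[Table 3]{AN}.

\begin{mainthm}\label{C}
Let $Z$ have index $2$ and let $Z(k)$ be Zariski dense. Then Theorem \ref{A} holds with the following exponent.
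\begin{center}
\begin{tabular}{|l|c|}
\hline
surface & $a$\\
\hline
$d=1$ & $2$\\
$d=2$, type $25$ & $2$\\
$d=2$, other types & $3/2$\\
$d=5$, type $15$ & $6/5$\\
$d\ge3$, other types & $4/3$\\
\hline
\end{tabular}
\end{center}
The asymptotic formula of Theorem \ref{B} holds for type $25$, and for all types with $d\ge4$ except type $15$.
\end{mainthm}

Outside the range of Theorem \ref{B} we prove only the exponent. In particular, we do not recover the asymptotic formula of \cite{CDH}.

\section{The anticanonical system}\label{sec1}

\subsection{Basic definitions and notation}

A \emph{log del Pezzo surface} is a normal projective geometrically integral surface with quotient singularities and ample anticanonical divisor. Components of curves and types of singularities are understood over $\bar k$. We always assume that $Z(k)$ is Zariski dense. Hence a form of $\bP^1$ or $\bP^2$ dominated by $Y$ is trivial.

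The surface $Y$ is geometrically rational, and its cone of curves is finitely generated \cite[Chapter 1]{AN}. Write $K=K_Y$ and
$$
L=-K-\Delta,\qquad E=\lceil\Delta\rceil .
$$
The coefficients of $\Delta$ lie in $[0,1)$, and $E$ is the reduced preimage of the non-Gorenstein points. We have $H^0(Z,-K_Z)=H^0(Y,-K-E)=H^0(Y,-K)$. So, if $M$ and $D$ are the movable and fixed parts of $|-K|$, then
\begin{equation}\label{LM}
D\ge E\ge\Delta,\qquad L\sim_{\bQ}M+(D-\Delta).
\end{equation}

An \emph{anticanonical cycle} is a reduced normal crossing curve $\bD\in|-K|$, defined over $k$, which is a cycle of at least two non-singular rational curves. If we blow up a Galois-stable set of nodes of $\bD$, its reduced preimage is again an anticanonical cycle.

\subsection{Cyclic quotient singularities}

\begin{lemma}\label{RR}
Suppose that all non-Gorenstein points of $Z$ are cyclic quotients $\frac1n(1,q)$. Then
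$$
h-1-d\ \ge\ \sum\frac{n-q-q'-2}{n},
$$
where the sum is over these points.
\end{lemma}

\begin{proof}
Let $s$ be the number of these points. Then $E$ consists of $s$ chains, so $(K+E)\cdot E=-2s$. Since $L\cdot(2K+E)<0$, we have $h^2(-K-E)=0$. By Riemann--Roch,
$$
h\ge1+K^2+K\cdot E-s .
$$
Also $d=K^2+K\cdot\Delta$, and $K\equiv-\Delta$ on the exceptional curves. Hence
$$
h-1-d\ge K\cdot(E-\Delta)-s=-\Delta\cdot(K+E)-s.
$$
The degree of $K+E$ on a component of $E$ is the number of its neighbours minus $2$. So $-\Delta\cdot(K+E)$ is the sum of the coefficients of $\Delta$ at the two ends of each chain. These coefficients are $1-(1+q)/n$ and $1-(1+q')/n$.
\end{proof}

A non-Gorenstein $T$-singularity has $n=uv^2$ and $q=uvw-1$, where $0<w<v$ are coprime. Then $q'=uv(v-w)-1$, so $q+q'=n-2$. The singularities of index $2$ are those with $v=2$.

\subsection{The general anticanonical curve}

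\begin{theorem}\label{cycle}
Assume $(*)$. Then $a\ge h/d$. Moreover $M\sim mC$, where $|C|$ is base point free, its general member $C$ is a non-singular curve of genus $0$, and $C\cdot D=2$. One of the following holds.
\begin{enumerate}
\item[(I)] $m=2$, $h=3$, $C^2=0$, and $D$ consists of two disjoint sections of the pencil $|C|$. Together with two general fibres they form an anticanonical cycle.
\item[(II)] $m=1$, $C^2=h-2$, and $C+D$ is an anticanonical cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G>0$ is strictly smaller than a member of $|-K|$, then
\begin{equation}\label{sub}
h^1(\cO_G)=h^0(K+G)=0 .
\end{equation}
By $(*)$ we have $h\ge2$ and $D\ne0$. Thus every component of a member of $|M|$ is non-singular and rational. Such a curve $C$ with $C^2\ge0$ moves in a base point free system of dimension $C^2+1$. By Bertini's theorem $M\sim mC$, where $m=1$ or $C^2=0$. In both cases
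$$
h-1=m(C^2+1),\qquad C\cdot D=-K\cdot C-mC^2=2 .
$$
Since $L$ is nef and $L\cdot\Delta=0$,
\begin{equation}\label{deg}
d=L\cdot M+L\cdot D\ge m\,L\cdot C .
\end{equation}
The class $M$ is nef and $-K\cdot M=h-1+m$. Hence $a\ge(-K\cdot M)/(L\cdot M)\ge h/d$.

By \eqref{deg} and $(*)$ we have $L\cdot C\le C^2+1$, that is, $C\cdot\Delta\ge1$. The coefficients of $\Delta$ are less than $1$, so $C\cdot E\ge2$. Therefore a general $C$ meets $D$ transversally in two distinct points.

Let $m=1$. Then $h^1(\cO(-D))=h^1(\cO(-C))=0$ by duality, so $D$ is connected. Take a shortest chain of components of $D$ joining the two points of $C\cap D$. Together with $C$ it gives a reduced curve $G$ with $h^1(\cO_G)>0$. By \eqref{sub}, $G=C+D$. Applying \eqref{sub} to $D$, we see that adjacent components of the chain meet transversally in one point. This is (II).

Let $m\ge2$, and let $C_1,\dots,C_m$ be general fibres. The union of $C_1$, $C_2$ and the horizontal part of $D$ contains a loop. By \eqref{sub}, it equals $C_1+\dots+C_m+D$. So $m=2$ and $D$ is horizontal. Again by \eqref{sub}, $C_1+D$ contains no loop. So $D$ consists of two disjoint sections.
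\end{proof}

In case (II) with $h\ge3$, the system $|M|$ maps $Y$ birationally onto a surface of minimal degree $h-2$ in $\bP^{h-1}$. This surface is $\bP^2$, a non-singular quadric, the Veronese surface, or a scroll (possibly a cone) with a unique ruling. In the last case the ruling gives a morphism $Y\to\bP^1$ over $k$, and its fibre $F$ satisfies
\begin{equation}\label{scroll}
C\cdot F=1,\qquad |M-2F|\ne\emptyset .
\end{equation}

\subsection{The adjoint divisor}

\begin{lemma}\label{mmp}
There is a birational morphism $f:Y\to Y'$ over $k$, where $Y'$ is a conic bundle or a non-singular del Pezzo surface of Picard number $1$ over $k$, with the following properties. Put $L'=f_*L$.
\begin{enumerate}
\item The divisors $f^*L'-L$ and $K+aL-f^*(K_{Y'}+aL')$ are effective and $f$-exceptional.
\item In the conic bundle case $K_{Y'}+aL'\equiv\delta F$, where $F$ is a fibre and $\delta\ge0$. In the other case $K_{Y'}+aL'\equiv0$.
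\end{enumerate}
In particular $a\in\bQ$, and $K+aL$ is $\bQ$-linearly equivalent to an effective divisor. If $a^2d>9$, its Iitaka dimension is positive.
\end{lemma}

\begin{proof}
Since $\sigma$ is minimal, $K+tL$ is nef for large $t$. Run the minimal model program over $k$ with scaling of $L$. The nef thresholds $t_0\ge t_1\ge\cdots$ are rational, and the curves contracted at step $i$ have $L$-degree $1/t_i$. The program ends with a Mori fibre space $Y'$ and a number $t\le t_i$ such that $K_{Y'}+tL'$ is nef and is trivial on the fibres. This gives (1) and (2) with $t$ in place of $a$. Thus $K+tL$ is effective but not big, so $t=a$. If the Iitaka dimension is $0$, then $a^2d\le(aL')^2=K_{Y'}^2\le9$.
\end{proof}

\section{Points on curves which meet the boundary twice}\label{sec2}

\subsection{Reminder on heights and lattices}

Absolute values $|\cdot|_v$ are normalized so that the product formula holds. Heights are relative to $k$, so $\bP^r(k)$ has $\asymp X^{r+1}$ points of height $\le X$ \cite{Sc}. Finite places are denoted by $p$, and $\Nm$ is the absolute norm.

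We fix integral models of all objects outside a finite set of places $S_0$. It contains the places dividing $2\infty$, and we enlarge it when necessary. Implied constants depend on these fixed data and on $\eps$. The value of $\eps$ may change from line to line.

For an effective divisor $\Theta$ we have $\log H_\Theta=\sum_v\lambda_{\Theta,v}$ outside $\Theta$, with local heights $\lambda_{\Theta,v}\ge0$. For $p\notin S_0$, the number $\lambda_{\Theta,p}(y)/\log\Nm p$ is the multiplicity with which $y$ meets $\Theta$ modulo $p$. We use three standard facts.

\smallskip
\noindent{\bf (a)} A point $x\in\bP^r(k)$ has coordinates in $\cO_k$ whose conjugates are $\ll H(x)^{1/[k:\bQ]}$, and which generate one of finitely many fixed ideals supported in $S_0$. We always use such coordinates.

\smallskip
\noindent{\bf (b)} Let $c$ be fixed and $0<\Nm\fn\le X^c$. Then $\prod_{p\mid\fn}c\ll X^\eps$, and there are $\ll X^\eps$ ideals of norm $\le X^c$ composed of primes dividing $\fn$. The ideal $\fn$ has $\ll X^\eps$ generators with conjugates $\le X^c$. Consequently, a fixed non-degenerate binary quadratic form takes a given non-zero value at $\ll X^\eps$ integral points with conjugates $\le X^c$.

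\smallskip
\noindent{\bf (c)} Let $\Lambda$ be an $\cO_k$-lattice in a two-dimensional $k$-space $V$. Let $\mathcal B\subset V\otimes\bR$ be a product of unit balls of norms on the spaces $V\otimes k_v$, $v\mid\infty$. Then the non-zero points of $\Lambda\cap\mathcal B$ lie on
$$
\ll_k 1+\operatorname{vol}(\mathcal B)/\operatorname{covol}(\Lambda)
$$
lines of $V$. Indeed, suppose that there are two such lines. Multiplying two points on them by a basis of $\cO_k$, we get a real basis of $V\otimes\bR$ in $\Lambda\cap c\mathcal B$, with $c$ depending only on $k$. Then $\Lambda\cap c\mathcal B$ has $\ll\operatorname{vol}(\mathcal B)/\operatorname{covol}(\Lambda)$ points.

\subsection{One-dimensional tori}

Let $A$ be a quadratic \'etale $k$-algebra with relative discriminant $\fd$. Let $\bT$ be its norm one torus. We identify $A^*/k^*$ with $\bT(k)$ by $u\mapsto u/\bar u$, and similarly over $k_v$. Let $\bT_p^0$ and $\bT_p^1$ be the images in $\bT(k_p)$ of the unit groups of $\cO_{A,p}$ and of $\cO_{k,p}+p\cO_{A,p}$. For unramified $p$, the group $\bT^1_p$ consists of the elements $w\equiv1\bmod p$.

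If $v$ splits in $A$, fix a projection $A\to k_v$ and put $\nu_v(w)=\log|w|_v$. Otherwise put $\nu_v=0$. The index of $\bT_p^0$ in $\ker\nu_p$ is at most $2$, and it is $1$ for unramified $p$.

\begin{lemma}\label{torus}
Let $S$ be a finite set of places containing the infinite and the ramified ones, and let $\ff$ be a product of distinct primes of $S$. Let $c_v\in\bT(k_v)$, with $c_p\in\bT_p^0$ for almost all $p$. Consider the elements $w\in\bT(k)$ such that
\begin{gather*}
w/c_p\in\bT_p^0\ \ (p\in S),\qquad w/c_p\in\bT_p^1\ \ (p\mid\ff),\\
|\nu_v(w/c_v)|\le1\ \ (v\mid\infty),\qquad \sum_{p\notin S}|\nu_p(w/c_p)|\le\log e .
\end{gather*}
Their number is $\ll_k1+e/(\Nm\ff\cdot\Nm\fd^{1/2})$.
\end{lemma}

\begin{proof}
Represent $c_v$ by $u_v\in(A\otimes k_v)^*$. We take $u_p$ to be a unit for almost all $p$, and $|u_v\bar u_v|_v=1$ for $v\mid\infty$. Put $n=\prod_p|u_p\bar u_p|_p^{-1}$. Let $\cO'=\cO_k+\ff\cO_A$, and let $\Lambda\subset A$ be the lattice with $\Lambda_p=u_p\cO'_p$. Its covolume is $\asymp n\,\Nm\ff\,\Nm\fd^{1/2}$.

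Represent $w$ by $u\in A^*$. For each $p$ we can write $u=s_pu_pz_p$ with $s_p\in k_p^*$ and $z_p\in\cO'_p$, as follows. For $p\in S$ the element $z_p$ is a unit. For $p\notin S$ it satisfies $|z_p\bar z_p|_p^{-1}=\exp|\nu_p(w/c_p)|$. Multiplying $u$ by an element of $k^*$, we may assume that $\prod p^{\ord_p s_p}$ belongs to a fixed finite set of integral ideals. Then $u\in\Lambda$ and $|\Nm_{A/\bQ}u|\ll ne$.

Now multiply $u$ by a unit of $k$, so that the conjugates of $u\bar u$ have comparable sizes. For $v\mid\infty$, the two conjugates of $u/u_v$ over $k_v$ also have comparable sizes. So all conjugates of $u/u_v$ are $\ll(ne)^{1/(2[k:\bQ])}$. This confines $u$ to a fixed product of norm balls of volume $\ll ne$. It remains to apply (c).
\end{proof}

\subsection{Linking hyperplanes}

In the rest of this section, $Y$ is any non-singular projective surface. We consider a base point free linear system $\{G_\ell\}$, $\ell\in\bP^r$, with $r\in\{1,2\}$, and a reduced curve $\Theta$ with $G_\ell\cdot\Theta=2$. We assume that there is a non-zero form $g$ with the following property: for $\ell\in P^\circ=\{g\ne0\}$, the curve $G_\ell$ is non-singular of genus $0$ and meets $\Theta$ in two distinct points.

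Let $\ell\in P^\circ(k)$. Write $G_\ell\cap\Theta=\operatorname{Spec}A_\ell$, and let $\fd_\ell$ be the discriminant of $A_\ell$. The curve $G_\ell\setminus\Theta$ is a torsor under the corresponding torus $\bT$. The element $w(y,y')$ which takes $y'$ to $y$ is the cross ratio of $y$, $y'$ and the two points of $G_\ell\cap\Theta$.

Suppose that $\Theta$ has two disjoint components $\Theta_1,\Theta_2$ with $G_\ell\cdot\Theta_i=1$. We call a hyperplane $\Pi\subset\bP^r_{\bar k}$ \emph{linking} if two conditions hold:
\begin{enumerate}
\item a general curve $G_\ell$ with $\ell\in\Pi$ contains neither $\Theta_1$ nor $\Theta_2$;
\item all $G_\ell$ with $\ell\in\Pi$ contain a fixed connected curve $\Sigma\subset\Theta$ which meets both $\Theta_1$ and $\Theta_2$.
\end{enumerate}
There are finitely many linking hyperplanes, and they are disjoint from $P^\circ$.

\begin{lemma}\label{link}
Let $\Pi$ be linking. After enlarging $S_0$, there is a proper closed subset $\Pi'\subset\Pi$ with the following property. Suppose that $\ell\in P^\circ(k)$ reduces into $\Pi\setminus\Pi'$ at a prime over $p\notin S_0$. Then the points of $G_\ell(k)$ which do not meet $\Theta$ modulo $p$ lie in $O(1)$ orbits of $\bT_p^1$.
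\end{lemma}

\begin{proof}
The total space of the family is non-singular, because the system has no base points. Pull it back to the strict henselization of $\bP^r_{\bar k}$ at the generic point of $\Pi$, and let $\varpi$ be a local equation of $\Pi$. We get a regular model of $\bP^1$ over a discrete valuation ring. Its special fibre is a tree of non-singular rational curves.

The curves $\Theta_1,\Theta_2$ give two sections. They meet the special fibre at non-singular points of it, and these points lie on $\Sigma$. Let $z$ be a function with divisor $\Theta_1-\Theta_2$ on the generic fibre.

Let $\Xi$ be a connected component of the union of those components of the special fibre which are not in $\Sigma$. It does not meet the two sections. Since the fibre is a tree, $\Xi$ meets exactly one component of $\Sigma$. Let $m$ and $n$ be the orders of $\varpi$ and $z$ along this component. Near $\Xi$, the divisor of
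$$
\varphi=z^m/\varpi^n
$$
is supported on $\Xi$. It has degree zero on each component of $\Xi$, and the intersection form on $\Xi$ is negative definite. So $\varphi$ is a unit near $\Xi$, and hence it is constant on $\Xi$.

These finitely many relations spread out to an integral model of an \'etale neighbourhood of a dense open set $\Pi\setminus\Pi'$. Our point $\ell$ lifts to this neighbourhood over an unramified extension of $k_p$. A point which does not meet $\Theta$ modulo $p$ reduces to one of the curves $\Xi$. If $y$ and $y'$ reduce to the same $\Xi$, then
$$
w(y,y')^{\pm m}=\varphi(y)/\varphi(y')\equiv1\bmod p .
$$
So each $\Xi$ accounts for at most $m$ orbits.
\end{proof}

Let $\ff_\ell$ be the product of the primes $p$ which satisfy the hypothesis of Lemma \ref{link} for some linking $\Pi$. If there are no linking hyperplanes, then $\ff_\ell=(1)$. Put
$$
\Phi(\ell)=\Nm\ff_\ell\cdot\Nm\fd_\ell^{1/2}.
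$$

\subsection{The uniform estimate}

\begin{theorem}\label{curve}
For all $\ell\in P^\circ(k)$ and $e>0$,
$$
\#\{y\in(G_\ell\setminus\Theta)(k)\mid H_\Theta(y)\le e\}\ll H(\ell)^\eps\Big(e^\eps+\frac e{\Phi(\ell)}\Big).
$$
\end{theorem}

\begin{proof}
Put $\lambda_v=\lambda_{\Theta,v}$ and $\Omega=(G_\ell\setminus\Theta)(k)$. We may assume that $\Omega$ contains a point $y_0$. Then $y\mapsto w(y,y_0)$ identifies $\Omega$ with $\bT(k)$.

1. \emph{The bad places.} On the fibre square of the family over $P^\circ$, the function $w+w^{-1}$ has only simple poles, along $y\in\Theta$ and $y'\in\Theta$. Let $s$ be an equation of $\Theta$. For some $j\ge1$, the expression $g^j(w+w^{-1})s(y)s(y')$ extends to a section of a line bundle on the closure of this fibre square. Therefore
\begin{equation}\label{cross}
|\nu_v(w(y,y'))|\le\lambda_v(y)+\lambda_v(y')+\gamma_v ,
\end{equation}
where
$$
\gamma_v=j\log\big(\|\ell\|_v^{\deg g}/|g(\ell)|_v\big)+C_v\ge0
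$$
and the constants $C_v$ vanish outside $S_0$. We have $\sum_v\gamma_v\ll1+\log H(\ell)$.

Let $S=S_0\cup\{p\mid\gamma_p>0\}$. This set contains the primes dividing $\ff_\ell\fd_\ell$. Put $l_p=\log\Nm p$, and $l_v=1$ for $v\mid\infty$. Since $\gamma_p\ge l_p$ on $S\setminus S_0$, for each fixed $c$ we have
\begin{equation}\label{prod}
\prod_{v\in S}c\,(1+\gamma_v/l_v)\ll H(\ell)^\eps .
\end{equation}
For $p\notin S$ the pair $(G_\ell,G_\ell\cap\Theta)$ has good reduction. Choose $y_p\in G_\ell(k_p)$ which does not meet $\Theta$ modulo $p$. Then $\lambda_p(y)=|\nu_p(w(y,y_p))|$.

2. \emph{Cells.} For each $v\in S$ we divide $\Omega$ into \emph{cells}.
\begin{itemize}
\item For $v\mid\infty$, we divide according to the integer part of $\nu_v(w(y,y_0))$.
\item For $p\nmid\ff_\ell$, we divide according to the orbits of $\bT^0_p$.
\item For $p\mid\ff_\ell$, the points which meet $\Theta$ modulo $p$ are divided according to the orbits of $\bT_p^0$. The other points are divided according to the orbits of $\bT_p^1$, and we call these cells \emph{small}.
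\end{itemize}
For a cell $\omega$ at $v$, put $\mu(\omega)=\inf_\omega\lambda_v$. Put $\theta(\omega)=1/\Nm p$ if $\omega$ is small, and $\theta(\omega)=1$ otherwise.

By \eqref{cross} and Lemma \ref{link}, there are $\ll1+(t+\gamma_v)/l_v$ cells with $\mu(\omega)\le t$. It follows that
\begin{equation}\label{sum1}
\sum_\omega\exp(-\eps\mu(\omega))\ll1+\gamma_v/l_v .
\end{equation}
If $p\mid\ff_\ell$, there are $O(1)$ small cells, and all other cells have $\mu(\omega)\ge l_p$. So for such $p$,
\begin{equation}\label{sum2}
\sum_\omega\theta(\omega)\exp(-\mu(\omega))\ll(1+\gamma_p/l_p)/\Nm p .
\end{equation}

3. \emph{Summation.} Choose a cell $\omega_v$ for each $v\in S$, and put $e'=e\exp(-\sum_v\mu(\omega_v))$. A point of $\bigcap\omega_v$ with $H_\Theta\le e$ satisfies $\sum_{p\notin S}\lambda_p\le\log e'$. So there are no such points unless $e'\ge1$. By Lemma \ref{torus}, their number is
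$$
\ll(e')^\eps+e'\,\Nm\fd_\ell^{-1/2}\prod_{v\in S}\theta(\omega_v).
$$
We sum over all choices of cells, using \eqref{sum1}, \eqref{sum2} and \eqref{prod}.
\end{proof}

\section{Surfaces with an anticanonical cycle}\label{sec3}

In Sections \ref{pen}--\ref{qua}, $Y$ is any non-singular projective geometrically rational surface with an anticanonical cycle $\bD$. The letter $U$ denotes a sufficiently small dense open subset, and $R,T,X\ge1$.

Blowing up a node of $\bD$ can only decrease $H_{-K}$ on $U$, up to a constant. So we may blow up nodes in order to prove an upper bound.

For an ideal $\fn$, let $\fn_{\rm odd}$ be the product of the primes which divide it to an odd power. Writing $\fn=\fn_{\rm odd}\mathfrak m^2$, we find
\begin{equation}\label{odd}
\sum_{\Nm\fn\le W^2}\Nm\fn_{\rm odd}^{-1/2}\ll W^{1+\eps}.
\end{equation}

\subsection{Pencils}\label{pen}

\begin{proposition}\label{pencil}
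Let $Y\to\bP^1$ be a fibration whose general fibre $F_t$ has genus $0$. Assume that either
\begin{enumerate}
\item[(i)] two components of $\bD$ are sections, or
\item[(ii)] $\bD$ is the sum of a non-singular fibre and an irreducible bisection $D$.
\end{enumerate}
Then there is a positive function $\Psi$, defined for all but finitely many $t\in\bP^1(k)$, such that $\sum_{H(t)\le T}\Psi(t)^{-1}\ll T^\eps$ and
$$
\#\{y\in(F_t\cap U)(k)\mid H_{-K}(y)\le R\}\ll H(t)^\eps\big(R^\eps+R/\Psi(t)\big).
$$
In particular, the fibres with $H(t)\le T$ contain $\ll(RT)^\eps(R+T^2)$ such points.
\end{proposition}

\begin{proof}
(i) Blow up all nodes, and apply Theorem \ref{curve} with $\Theta=\bD$. The two sections are now disjoint. Since $\bD\cdot F_t=2$, the rest of the cycle consists of two vertical chains. They meet a section in different points, so they lie over two different points $t_1,t_2$. Both points are linking.

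Let $q$ be a binary quadratic form over $\cO_k$ with zeros $t_1,t_2$. Then $\ff_t$ is the product of the primes $p\notin S_0$ which divide $q(t)$. By (b), each ideal occurs as $\ff_t$ for $\ll T^\eps$ points of height $\le T$. Since $\Nm\ff_t\ll T^2$, we can take $\Psi=\Phi$.

(ii) Apply Theorem \ref{curve} with $\Theta=D$ and $e\ll R/H(t)$. Put $\Psi(t)=H(t)\Phi(t)$. The curve $D$ has genus $0$, so $A_t=k[\sqrt{q(t)}]$ for a non-degenerate binary quadratic form $q$ over $\cO_k$. The ideal $(q(t))_{\rm odd}$ divides $\fd_t$. By (b) and \eqref{odd},
$$
\sum_{H(t)\le T}\Phi(t)^{-1}\ll T^{1+\eps}.
$$
Dyadic summation gives the bound for $\Psi$.
\end{proof}

\subsection{The plane}

\begin{proposition}\label{net}
Let $f:Y\to\bP^2$ be a birational morphism. Assume that $\bD=C+D$, where $C$ is the preimage of a $k$-line which contains no blown up point. Then
$$
\#\{y\in U(k)\mid H_{-K}(y)\le R,\ H(f(y))\le X\}\ll(RX)^\eps(R+X^{3/2}).
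$$
\end{proposition}

\begin{proof}
The curve $\Gamma=f_*D$ is a reduced conic. If it has a singular point $o$, we may assume that $o$ is blown up. Then $D$ is a chain whose ends are the two lines, and the rest of this chain is a connected curve contracted to $o$.

We may assume that $X/2<H(f(y))\le X$. Then $H_D(y)\ll e$, where $e=R/X$, and we may assume $e\gg1$. By Siegel's lemma \cite{BV}, the point $f(y)$ lies on a $k$-line $\ell$ of height $\ll W$, where $W=X^{1/2}$. We distinguish three kinds of lines.

1. \emph{Lines which contain no blown up point and are not tangent to $\Gamma$.} Apply Theorem \ref{curve} with $\Theta=D$. There are $\ll W^3=X^{3/2}$ lines, and $eW^2=R$. So it is enough to prove that
\begin{equation}\label{avg}
\sum_{H(\ell)\ll W}\Phi(\ell)^{-1}\ll W^{2+\eps}.
\end{equation}
By (a), each coordinate of $\ell$ runs over $\ll W$ integers of $k$.

Let $\Gamma$ be non-singular. Then $A_\ell=k[\sqrt{q(\ell)}]$, where $q$ is a non-degenerate ternary quadratic form. In suitable coordinates $q=q_1(\ell_0,\ell_1)+c\ell_2^2$. Fix the value $n=q(\ell)$. Each $\ell_2$ with $c\ell_2^2\ne n$ gives $\ll W^\eps$ solutions, by (b). The other values of $\ell_2$, of which there are at most two, give $\ll W$ solutions. Hence each ideal $(q(\ell))$ occurs $\ll W^{1+\eps}$ times. Now \eqref{avg} follows from \eqref{odd}.

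Let $\Gamma$ be singular. The lines through $o$ form a linking hyperplane $\Pi$, say $\ell_0=0$. Choose a non-zero form $g_1(\ell_1,\ell_2)$ over $\cO_k$ which vanishes on $\Pi'$. Fix $\ell_0\ne0$, and let $\fr$ be the product of the primes $p\notin S_0$ which divide it. Then
$$
\frac1{\Nm\ff_\ell}\le\frac1{\Nm\fr}\sum_{\fb\mid\fr,\ \fb\mid g_1(\ell_1,\ell_2)}\Nm\fb .
$$
The congruence $g_1\equiv0\bmod\fb$ has $\ll W^\eps\Nm\fb$ solutions. Since $\Nm\fb\ll W$, each solution gives $\ll(W/\Nm\fb)^2$ pairs $(\ell_1,\ell_2)$. So the sum over these pairs is $\ll W^{2+\eps}/\Nm\fr$. Finally, $\sum_{\ell_0}1/\Nm\fr\ll W^\eps$ by (b). This proves \eqref{avg}.

2. \emph{Lines through a blown up point $P$.} If $P$ is not $k$-rational, there is at most one such line, and we remove it from $U$. Otherwise these lines give a fibration of $Y$. The curve $C$ is a section of it, so $\bD$ contains a second section. Apply Proposition \ref{pencil}(i) with $T\ll W$.

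3. \emph{The remaining tangents to a non-singular $\Gamma$.} If there are any, then $\Gamma$ has a $k$-point. So we can identify $\bP^2$ with the space of binary quadratic forms, and $\Gamma$ with the discriminant conic. A tangent line consists of the products $\alpha\beta$ of linear forms with $\alpha\in\bP^1(k)$ fixed. We have $H(\alpha)\ll X^{1/4}$ and $H(\beta)\ll X/H(\alpha)$.

Fix $\alpha$. Let $S$ consist of $S_0$ and the primes at which the tangent line meets a blown up point. The product of the norms of these primes is at most a fixed power of $2X$. The equation of $\Gamma$ takes the value $u^2$ at $\alpha\beta$, where $u=\det(\alpha,\beta)\ne0$. Let $\fs$ be the part of the ideal $(u)$ supported in $S$. The inequality $H_D\ll e$ gives $\Nm(u)\ll e^{1/2}\,\Nm\fs$.

Fix $\fs$, and fix a dyadic interval for each $|u|_v$, $v\mid\infty$. There are $\ll X^\eps$ choices. Then $\beta$ lies in a lattice of covolume $\gg\Nm\fs$, and in a product of norm balls of volume
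$$
\ll\frac X{H(\alpha)}\cdot\frac{e^{1/2}\,\Nm\fs}{H(\alpha)} .
$$
By (c), there are $\ll X^\eps(1+Xe^{1/2}H(\alpha)^{-2})$ points on the tangent line. The sum over $\alpha$ is $\ll X^{1+\eps}e^{1/2}\ll X^\eps R$.
\end{proof}

\subsection{The quadric without lines}\label{qua}

\begin{proposition}\label{quadric}
Let $f:Y\to Q\subset\bP^3$ be a birational morphism onto a non-singular quadric which contains no $k$-line. Assume that $\bD=C+D$, where $C$ is the preimage of a plane section which contains no blown up point. Then $U(k)$ has $\ll R^{1+\eps}$ points with $H_{-K}\le R$.
\end{proposition}

\begin{proof}
The curve $\Gamma=f_*D$ is a reduced plane section $s=0$. Let $x=f(y)\notin\Gamma$. We may assume that $H(x)\asymp X$, where $X\ll R$. Then $H_D(y)\ll e=R/X$.

Put $\delta_v(x)=|s(x)|_v/\|x\|_v$, so that $\prod_v\delta_v(x)=1/H(x)$. Write $\delta_p(x)=\Nm p^{-i_p}$. Let $\fg$ be the product of the primes $p\notin S_0$ such that $i_p>0$ but $y$ does not meet $D$ modulo $p$. Let $\fr$ be the product of the other primes $p\notin S_0$ with $i_p>0$. Then $\Nm\fr\ll e$ and $\Nm\fg\ll X$. So it is enough to show that each pair $(\fg,\fr)$ arises from $\ll X^{1+\eps}/\Nm\fg$ points.

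By (b), at the cost of a factor $X^\eps$ we can fix all $\delta_p=\delta_p(x)$, and numbers $\delta_v\asymp\delta_v(x)$ for $v\mid\infty$. We cover the possible positions of $x$ in $Q(k_v)$ by balls of radius $\delta_v$ for the projective distance. Only one ball is needed if $v\notin S_0$ and $v\nmid\fg\fr$. The curve $\Gamma$ has at most a node, so the set $\delta_v(x)\ll\delta_v$ has measure $\ll\delta_v(1+|\log\delta_v|/l_v)$. It is therefore covered by
$$
\ll\delta_v^{-1}(1+|\log\delta_v|/l_v)
$$
balls. Here $l_v$ is as in the proof of Theorem \ref{curve}.

We claim that for $p\mid\fg$ and $i=i_p$, only $\ll\Nm p^{i-1}$ balls are needed. Every blow-up in $f$ has its centre on the current anticanonical cycle. As in \cite{GHK}, we can perform the blow-ups of nodes first. This gives $Y\to Y_1\to Q$, where $Y\to Y_1$ is an isomorphism outside finitely many non-singular points $P$ of the reduced preimage of $\Gamma$. The image of $y$ in $Y_1$ reduces to one of these points.

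If $P$ lies over a non-singular point of $\Gamma$, the claim follows from Hensel's lemma. Otherwise $P$ lies over the node. There we have local coordinates with $s=u_1u_2$, over an unramified extension of $k_p$. The orders of $u_1$ and $u_2$ at $x$ are positive and have sum $i$, so both are less than $i$. Reduction to $P$ depends only on these orders and on the leading coefficients of $u_1,u_2$. Thus the possible $x$ form a union of balls of radius $\Nm p^{-i}$. Near $P$, the form $du_1\wedge du_2/(u_1u_2)$ is a unit times $du\wedge du'/u$, where $u,u'$ are local coordinates at $P$. The order of $u$ is determined by $i$, and $u'\equiv0\bmod p$. So this union has measure $\ll\Nm p^{-i-1}$, which proves the claim.

We have covered our points by $\ll X^{1+\eps}/\Nm\fg$ products of balls. It remains to see that each product contains $O(1)$ of them. Let $\langle\,,\rangle$ be the bilinear form of $Q$. For distinct $x,x'\in Q(k)$ we have $\langle x,x'\rangle\ne0$, since $Q$ contains no $k$-line. The identity $2\langle x,x'\rangle=-\langle x-x',x-x'\rangle$ gives
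$$
|\langle x,x'\rangle|_v\ll\|x\|_v\|x'\|_v\operatorname{dist}_v(x,x')^2,
$$
with constant $1$ outside $S_0$. By the product formula, $\prod_v\operatorname{dist}_v(x,x')\gg1/X$. But $\prod_v\delta_v\asymp1/X$. So after dividing one archimedean ball into $O(1)$ small parts, each product contains at most one point.
\end{proof}

\subsection{Application to log del Pezzo surfaces}

We return to the notation of Section \ref{sec1}.

\begin{theorem}\label{count}
Assume $(*)$, and let $\kappa$ be as in \eqref{kappa}. Then
$$
\#\{y\in U(k)\mid H_{-K}(y)\le R,\ H_M(y)\le X\}\ll(RX)^\eps(R+X^\kappa).
$$
\end{theorem}

\begin{proof}
We go through the cases of Theorem \ref{cycle}. In case (I), use Proposition \ref{pencil}(i) with $T\ll X^{1/2}$. In case (II), use Proposition \ref{pencil} if $h=2$, and Proposition \ref{net} if $h=3$.

Let $h\ge4$, and consider the image of $Y$ under $|M|$.

For a scroll with a unique ruling, \eqref{scroll} allows us to use Proposition \ref{pencil}(i) with $T\ll X^{1/2}$.

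For a non-singular quadric whose rulings $F,F'$ are defined over $k$, we have $\min(H_F,H_{F'})\ll X^{1/2}$. The curve $C$ is a section of both rulings, and we use Proposition \ref{pencil}(i) twice. If the rulings are conjugate, we use Proposition \ref{quadric}.

For the Veronese surface, $C$ is the preimage of a conic under a morphism $Y\to\bP^2$, and $D$ is the strict transform of a line. Replacing $C$ by two general lines, we get another anticanonical cycle. Proposition \ref{net}, with $X^{1/2}$ in place of $X$, gives the bound $(RX)^\eps(R+X^{3/4})$.
\end{proof}

\section{Proofs of the main results and applications}\label{sec4}

We identify small open subsets of $Z$ with their preimages in $Y$. Then $H=H_L$.

\subsection{Proof of Theorem \ref{A}}

By \eqref{LM} and Lemma \ref{mmp}, the classes $L-M$ and $K+aL$ are effective. So on a dense open set $U_0$,
$$
H_M\ll H_L,\qquad H_{-K}\ll H_L^a .
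$$
Apply Theorem \ref{count} with $X\ll B$ and $R\ll B^a$. Since $a\ge h/d\ge h/(h-1)\ge\kappa$, we get $N(U_0,B)\ll B^{a+\eps}$.

For the lower bound, take $Y\to Y'$ from Lemma \ref{mmp}. Suppose that $Y'$ is a conic bundle. Since $Z(k)$ is dense, some non-singular fibre $F\subset Y$ has a $k$-point in $U$. Then $F\cong\bP^1$ and $L\cdot F=2/a$. So $F$ alone contains $\gg B^a$ points.

Suppose that $Y'$ has Picard number $1$. Then $-K_{Y'}\equiv aL'$. By \eqref{LM}, the image of $M$ is an integral class $\lambda(-K_{Y'})$ with $0<\lambda\le1/a<1$. So $K_{Y'}$ is divisible over $\bar k$, and $Y'$ is a form of $\bP^2$ or $\bP^1\times\bP^1$. It has a $k$-point. Hence it is $\bP^2$, or the Weil restriction of $\bP^1$ from a quadratic field.

By Schanuel's theorem \cite{Sc}, $Y'$ has $\asymp B^a$ points with $H_{L'}\le B$. A curve on $Y'$ contains $o(B^a)$ of them, because it has anticanonical degree at least $3$. Finally $H_L\ll H_{L'}$ on a dense open set, by Lemma \ref{mmp}(1). \qed

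\subsection{Proof of Theorem \ref{B}}

If $h\ge8$, then $a>1=\kappa$ and $a^2d\ge h^2/(h-1)>9$. So both conditions of the theorem hold, by Lemma \ref{mmp}.

In general, the same lemma gives a fibration $Y\to\bP^1$ with fibre $F$, and a number $\delta>0$, such that $K+aL-\delta F$ is effective and $L\cdot F=2/a$. Hence a point $y\in U(k)$ over $t$ with $H_L(y)\le B$ satisfies
\begin{equation}\label{gain}
H_{-K}(y)\ll B^aH(t)^{-\delta}.
\end{equation}

By \eqref{LM} we have $M\cdot F\le2/a<2$. If $M\cdot F=1$, then $m=1$ and $C$ is a section. If $M\cdot F=0$, then $C$ is a fibre. In both cases Theorem \ref{cycle} shows that Proposition \ref{pencil} applies to this fibration.

Fix $T\ge1$. We divide the fibres into three ranges.

By \eqref{gain} and Theorem \ref{count}, the fibres with $H(t)>B^{1/4}$ contribute
$$
\ll B^\eps(B^{a-\delta/4}+B^\kappa)=o(B^a).
$$

By \eqref{gain} and Proposition \ref{pencil}, the fibres with $T<H(t)\le B^{1/4}$ contribute
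$$
\ll\sum_tH(t)^\eps\Big(B^\eps+\frac{B^a}{H(t)^\delta\Psi(t)}\Big)\ll B^{1/2+\eps}+B^aT^{-\delta/2}.
$$

Finally, let $H(t)\le T$. We may assume that $U$ meets only non-singular fibres. If $F_t$ has a $k$-point in $U$, then $F_t\cong\bP^1$, and $H_L^a$ restricts to an anticanonical height on it. By Peyre's form of Schanuel's theorem \cite[Corollaire 6.2.18]{Pe}, valid for any adelic metric, $F_t$ has $\sim c_tB^a$ points with $H_L\le B$, where $c_t>0$.

Thus the lower and upper limits of $N(U,B)/B^a$ both equal
$$
\sum_{H(t)\le T}c_t+O(T^{-\delta/2}).
$$
Letting $T\to\infty$, we obtain the convergence of the series and the asymptotic formula. The sum is positive because $U(k)\ne\emptyset$. \qed

\subsection{Surfaces of index two: proof of Theorem \ref{C}}

Here $\Delta=E/2$, and $(*)$ holds by Lemma \ref{RR}. We have $C\cdot\Delta\le C\cdot D/2=1$, so $L\cdot C\ge C^2+1$. Then \eqref{deg} and $(*)$ give $h=d+1$ and $L\cdot D=0$. So $D$ is contracted by $\sigma$.

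In case (II) the curve $D$ is connected and contains $E$, so $D=E$. In case (I) both sections lie in $E$, because $C\cdot E=2$. Again $D=E$. Consequently
$$
L=M+\tfrac12D,\qquad K+tL=(t-1)M-(1-\tfrac t2)D .
$$

Suppose that $C^2=0$. Then either $d=1$, or we are in case (I). In case (I) we have $d=2$ and two points of index $2$, which is type $25$ of \cite{AN}. We have $K+2L=M$, which has Iitaka dimension $1$. So $a=2$. In case (I) this exceeds $\kappa=3/2$.

Suppose that $C^2>0$. Over $\bar k$ the morphism given by $|M|$ factors through $f:Y\to Y_0$, where $Y_0$ is $\bP^2$ or a Hirzebruch surface. Since $K-f^*K_{Y_0}$ is effective, so is the class $-f^*K_{Y_0}-M-D$.

If $M$ is the class of a line, then $d=2$ and $2M-D$ is effective. So $a\le3/2$. Equality holds because $a\ge h/d$.

If $M$ is the class of a conic, then $d=5$ and $M-2D$ is effective. In the same way $a=6/5$. Here $Y$ has Picard number $6$, the curve $D$ is irreducible, and $2L-D=2M$ is divisible by $4$. By the description of the main invariants in \cite{AN}, this is type $15$.

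In the remaining cases $d\ge3$. If $F$ is a fibre of the ruling with $M\cdot F=1$, then $2M+f^*K_{Y_0}=(d-3)F$. So
$$
K+\tfrac43L-\tfrac{d-3}3F=\tfrac13\big(M-D-(d-3)F\big)
$$
is effective. Since $L\cdot F=3/2$, we get $a=4/3$. For $d\ge4$ the Iitaka dimension is positive and $a>\kappa=1$. \qed

\subsection{Some open questions}

\subsubsection{Rigid adjoint divisors}
When $K+aL$ has Iitaka dimension $0$, the predicted asymptotic formula may contain a power of $\log B$. Our upper bound does not determine this power.

\subsubsection{The case $a=\kappa$}
This case includes the surfaces of index $2$ and degree $1$ or $2$, except for type $25$. The term $X^\kappa$ in Theorem \ref{count} comes from the number of curves used to cover the points. Here it has the same exponent as the main term. An asymptotic formula would require showing that the points which are nearly integral with respect to $D$ are much fewer than these curves.

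\end{document}
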